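\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Tu}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title{Positive definite functions vanishing on a prescribed set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega$ be a symmetric open neighbourhood of $0$ in a locally compact
abelian group. The Tur\'an problem asks for the largest integral of a continuous
positive definite function $f$ with $f(0)=1$ that vanishes outside $\Omega$.
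Broucke and R\'ev\'esz recently proved strong duality for this problem. They left
open whether an extremal function always exists, and whether the natural dual
program, over distributions supported outside $\Omega$, can have a duality gap.
We settle both questions in every non-discrete group. There is a relatively
compact $\Omega$ with no extremal function, although one exists whenever the
complement of $\Omega$ carries enough measures with decaying Fourier transform.
There is also a relatively compact $\Omega$ with an arbitrarily large duality gap.
For this set, requiring the support of $f$ to lie inside $\Omega$ lowers the
Tur\'an constant by an arbitrarily large factor.
\end{abstract}

\section{Introduction}

In 1935 Siegel \cite{siegel}, hoping to improve Minkowski's lattice point
theorem, asked how large the integral of a normalised positive definite function
supported in a ball can be. Tur\'an later raised the same question for an arc of
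the circle (see Stechkin \cite{stechkin}), and the general problem now carries
his name. Let $G$ be a locally compact abelian (LCA) group with Haar measure $m$.
Call $\Omega\subset G$ \emph{admissible} if it is open, contains $0$ and satisfies
$\Omega=-\Omega$. Let $\F(\Omega)$ consist of the continuous, integrable, positive
definite $f:G\to\R$ with $f(0)=1$ and $f=0$ on $G\setminus\Omega$. The
\emph{Tur\'an constant} of $\Omega$ is
\[
  \Tu(\Omega):=\sup\Big\{\int_G f\dd m : f\in\F(\Omega)\Big\},
\]
and a function attaining the supremum is an \emph{extremiser}. A second convention,
used for instance by Kolountzakis and R\'ev\'esz \cite{KR}, allows only those $f$
whose support is a compact subset of $\Omega$. We write $\Tu_c(\Omega)$ for the
resulting supremum. Of course $\Tu_c(\Omega)\le\Tu(\Omega)$.

The Tur\'an problem is an infinite-dimensional linear program, and much recent
work concerns its basic theory. Strong duality was proved by Gabardo
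\cite{gabardo} for the Euclidean ball, by Kolountzakis, Lev and Matolcsi
\cite{KLM} for sets in $\R^d$ with continuous boundary, and by Berdysheva, Farkas,
Ga\'al, Ramabulana and R\'ev\'esz \cite{BFGRR} for compact groups under a
topological condition on $\Omega$. Broucke and R\'ev\'esz \cite{BR} then proved it
for all LCA groups with no condition on the boundary. Their paper leaves two
questions open.

The first concerns existence. Berdysheva, Ramabulana and R\'ev\'esz \cite{BRR}
showed that an extremiser exists under a condition on $\partial\Omega$. As noted
in \cite[Section~1.3]{BR}, their proof works under the weaker \emph{Assumption~O}:
every neighbourhood of a boundary point meets $G\setminus\Omega$ in positive
measure. It was not known whether any condition on the boundary is needed. We prove in
Theorem~\ref{thm:none} that one is needed in every non-discrete group. On the line
the example is very simple: if $a\in(0,1)$ is irrational, then
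\begin{equation}\label{eq:example}
  \Omega=(-1,1)\setminus\{\pm a,\ \pm(1-a)\}
\end{equation}
has $\Tu(\Omega)=1/2$ and no extremiser. On the other hand,
Theorem~\ref{thm:exists} replaces Haar measure in Assumption~O by arbitrary
measures whose Fourier transforms vanish at infinity. For example, it applies to a ball
in $\R^d$, $d\ge2$, with finitely many concentric spheres removed.

The second question concerns the dual program. One would expect it to range over
distributions that vanish on $\Omega$ in the usual sense. The duality theorem of
\cite{BR} uses instead a more restrictive notion of \emph{strong} vanishing. The
two dual values, denoted $\Tu_0'(\Omega)$ and $\Tu'(\Omega)$ respectively, agree if
$G\setminus\Omega$ is a set of spectral synthesis. Broucke and R\'ev\'esz remark
that no set with $\Tu_0'(\Omega)>\Tu'(\Omega)$ is known, and that they cannot rule
one out. Our second main result supplies such sets. If $G$ is non-discrete, $U$ is
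admissible and relatively compact, and $\e>0$, then some admissible
$\Omega\subset U$ satisfies
\[
  \Tu(\Omega)\ge\frac{\Tu(U)}{3+\e},\qquad \Tu_c(\Omega)\le\e,\qquad
  \Tu_0'(\Omega)\ge\frac1\e
\]
(Theorems~\ref{thm:gap} and~\ref{thm:dual}). As $\Tu'=1/\Tu$, the duality gap can
be arbitrarily large, and so can the ratio between the two versions of the
Tur\'an constant. The number $3$ is best possible. In $\R^d$ we can take $\Omega$
to be the interior of its closure, so the effect is not caused by deleting a null
set from a nice domain.

Our methods have two origins. DeCorte and Pikhurko \cite{DP} proved that largest
angle-avoiding sets exist on spheres of dimension at least two, by combining weak
limits with the decay of eigenvalues, and that an irrational angle prevents this
on the circle. We adapt the first argument in Theorem~\ref{thm:exists} and the
second in the example~\eqref{eq:example}. The sets behind the duality gap are
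relatives of the Helson sets of multiplicity found by K\"orner \cite{korner} and
Kaufman \cite{kaufman}; see Saeki \cite{saeki} for general groups. We need a version
with positive definite interpolation and an explicit constant, and prove it in full.

Section~\ref{sec:prelim} collects notation and standard facts.
Sections~\ref{sec:exists} and~\ref{sec:none} deal with existence and non-existence
of extremisers. Section~\ref{sec:riesz} contains the main construction, which is
applied to $\Tu_c$ in Section~\ref{sec:compact} and to the dual program in
Section~\ref{sec:dual}. We end with two questions in Section~\ref{sec:questions}.

\section{Preliminaries}\label{sec:prelim}

Our reference is Rudin \cite{rudin}. The dual group $\Gamma$ of $G$ is written
multiplicatively. It is compact exactly when $G$ is discrete. We put
$\hat u(\gamma)=\int u\,\overline\gamma\dd m$ and normalise Haar measure on $\Gamma$
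so that the inversion formula holds. For $u\in L^1(G)$, the function $\hat u$ is
continuous and vanishes at infinity.

The Fourier algebra $A(G)$ consists of the functions
$f(x)=\int_\Gamma\hat f(\gamma)\gamma(x)\dd\gamma$ with
$\|f\|_A:=\|\hat f\|_1<\infty$. A continuous integrable positive definite function
$f$ lies in $A(G)$, with $\hat f\ge0$ and $\|f\|_A=f(0)$; in particular
$\int f\dd m\ge0$. Sums and products of positive definite functions are positive
definite, and multiplication by a continuous positive definite function maps $A(G)$
into itself. The \emph{real even part} of $h$ is $\frac12\re(h(x)+h(-x))$. Taking it
does not increase $\|h\|_A$. Every admissible $\Omega$ has
$0<\Tu(\Omega)\le m(\Omega)$.

We use the following three facts.
\begin{itemize}
\item[(F1)] If $L$ is compact and $W\supset L$ is open, then some $\psi\in A(G)$
equals $1$ on $L$ and $0$ outside $W$ \cite[Theorem~2.6.2]{rudin}.
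\item[(F2)] If $h\in A(G)$ vanishes at $x$, $W$ is a neighbourhood of $x$ and
$\eta>0$, then some $k\in A(G)$ equals $1$ near $x$, equals $0$ outside $W$, and has
$\|hk\|_A<\eta$ \cite[Theorem~2.6.3]{rudin}.
\item[(F3)] $G$ has an open subgroup isomorphic to $\R^d\times H$ with $H$ compact
\cite[Theorem~2.4.1]{rudin}.
\end{itemize}

The next lemma lets us restore positive definiteness after a small perturbation, by
changing the function only near $0$.

\begin{lemma}\label{lm:dominate}
Let $L\subset G$ be compact and let $V$ be a neighbourhood of $0$. There is a constant
$C$ with the following property. For every real even $h\in A(G)$ supported in $L$, there
is a real positive definite $D\in C_c(G)$ with $\supp D\subset V$,
$\hat D\ge|\hat h|$ and $D(0)\le C\|h\|_A$.
\end{lemma}

\begin{proof}
Fix a non-negative positive definite $b\in C_c(G)$ with $\supp b\subset V$ and
$\int b\dd m=1$, and let $L'=L-\supp b$. The function $\psi=\one_{L'}*b$ equals $1$ on
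$L$ and satisfies $|\hat\psi|\le m(L')\,\hat b$. Since $h=h\psi$, we have
$|\hat h|\le m(L')\,|\hat h|*\hat b$. Let $h^\sharp\in A(G)$ have Fourier transform
$|\hat h|$. Then $D=m(L')\,h^\sharp b$ works, with $C=m(L')\,b(0)$.
\end{proof}

\section{Existence of an extremiser}\label{sec:exists}

A \emph{Rajchman measure} is a finite positive Radon measure on $G$ whose Fourier
transform vanishes at infinity.

\begin{theorem}\label{thm:exists}
Let $\Omega$ be admissible with $m(\Omega)<\infty$. Suppose that for every open set $W$
meeting $\partial\Omega$ there is a Rajchman measure $\mu$ with $\mu(\Omega)=0$ and
$\mu(W)>0$. Then $\Omega$ has an extremiser.
\end{theorem}

\begin{proof}
Take $f_n\in\F(\Omega)$ with $\int f_n\dd m\to\Tu(\Omega)$. As $|f_n|\le\one_\Omega$, we
may assume that $f_n$ converges weakly in $L^2(G)$ to a real function $f$, which is zero
almost everywhere outside $\Omega$. Then $\hat f_n\to\hat f$ weakly in $L^2(\Gamma)$.
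Each $\hat f_n$ is non-negative with integral $1$, so $\hat f\ge0$ and
$\|\hat f\|_1\le1$. Thus we may take $f$ continuous and positive definite, with
$f(0)\le1$. Testing against $\one_\Omega$ gives $\int f\dd m=\Tu(\Omega)$.

We claim that $f$ vanishes at every point outside $\Omega$. Outside $\overline\Omega$
this follows from continuity. Let $\mu$ be a Rajchman measure with $\mu(\Omega)=0$, and
let $\chi\in\Gamma$. The function $w(\gamma)=\int\chi\gamma\dd\mu$ is a uniform limit of
functions in $C_c(\Gamma)$. Since the $\hat f_n$ are bounded in $L^1(\Gamma)$,
\[
  \int f\chi\dd\mu=\int_\Gamma\hat f\,w\dd\gamma
  =\lim_{n\to\infty}\int_\Gamma\hat f_n\,w\dd\gamma
  =\lim_{n\to\infty}\int f_n\chi\dd\mu=0.
\]
This holds for every $\chi$, so $f\mu=0$. Hence the open set $\{f\ne0\}$ is $\mu$-null
for every such $\mu$, and by hypothesis it misses $\partial\Omega$. The claim follows,
and $f/f(0)$ is an extremiser.
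\end{proof}

The restriction of $m$ to a compact set is a Rajchman measure, so Assumption~O implies
the hypothesis of the theorem. Surface measure on a sphere in $\R^d$, $d\ge2$, is a
Rajchman measure as well.

\section{Sets with no extremiser}\label{sec:none}

We first reduce the problem to compact groups.

\begin{lemma}\label{lm:transfer}
Suppose that $G'$ contains a relatively compact admissible set with no extremiser. Then
so does $G$, in each of the following cases:
\begin{itemize}
\item[(i)] $G'$ is an open subgroup of $G$;
\item[(ii)] $G'=G/N$ for a compact subgroup $N$;
\item[(iii)] $G'=\T^d=\R^d/\Z^d$ and $G=\R^d$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Omega'\subset G'$ be the given set, and let $\pi$ be the quotient map in (ii) and
(iii). We define $\Omega\subset G$ and give maps $f\mapsto f'$ on $\F(\Omega)$ and
$f'\mapsto f$ on $\F(\Omega')$.

In case (i), take $\Omega=\Omega'$ and use restriction and extension by zero.

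In case (ii), take $\Omega=\pi^{-1}(\Omega')$. Let $f'$ be the average of $f$ over the
cosets of $N$, and in the other direction let $f=f'\circ\pi$.

In case (iii), take $\Omega=(-1,1)^d\cap\pi^{-1}(\Omega')$. Let
$f'(\pi x)=\sum_{k\in\Z^d}f(x+k)$, noting that $f'(0)=f(0)$. In the other direction let
$f=\Delta\cdot(f'\circ\pi)$, where $\Delta(x)=\prod_i\max(1-|x_i|,0)$. The function
$\Delta$ is positive definite and its integer translates sum to $1$.

With compatible Haar measures, all these maps preserve continuity, positive definiteness,
the integral and the vanishing condition, and none increases the value at $0$. Hence
$\Tu(\Omega)=\Tu(\Omega')$, and an extremiser for $\Omega$ would give one for $\Omega'$.
\end{proof}

\begin{lemma}\label{lm:criterion}
Let $G$ be compact with $m(G)=1$, let $Z\subset G\setminus\{0\}$ be non-empty, compact
and symmetric, and let $0<\kappa\le1$. Suppose that
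\begin{itemize}
\item[(a)] $\re\chi\ge-\kappa$ on $Z$ for every $\chi\in\Gamma$;
\item[(b)] no $\chi\in\Gamma$ has $\re\chi=-\kappa$ on all of $Z$;
\item[(c)] for every $\eta>0$ there are a convex combination $Q$ of characters and an
$h\in A(G)$ with $\|h\|_A\le\eta$ and $\re(Q+h)=-\kappa$ on $Z$.
\end{itemize}
Then $\Tu(G\setminus Z)=\kappa/(1+\kappa)$, and $G\setminus Z$ has no extremiser.
\end{lemma}

\begin{proof}
Let $f\in\F(G\setminus Z)$ and $c=\int f\dd m$. For $z\in Z$, condition (a) gives
\[
  0=f(z)=c+\sum_{\chi\ne1}\hat f(\chi)\re\chi(z)\ \ge\ c-\kappa(1-c).
\]
So $c\le\kappa/(1+\kappa)$. If equality held, then some $\chi\neq1$ would have
$\hat f(\chi)>0$, and this $\chi$ would violate (b).

For the lower bound, take $Q$ and $h$ as in (c) and replace them by their real even
parts. Then $Q$ is still a convex combination of characters, and $Q+h=-\kappa$ on $Z$.
Let $C$ and $D$ be given by Lemma~\ref{lm:dominate} with $L=G$ and $V=G\setminus Z$. The
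function $Q+h+D$ is positive definite. So $F=\kappa+Q+h+D$ is positive definite,
vanishes on $Z$, and has $\int F\dd m\ge\kappa$ and $F(0)\le\kappa+1+(1+C)\eta$. Now let
$\eta\to0$.
\end{proof}

For $G=\T$ and $Z=\{\pm a\}$ with $a$ irrational, the lemma applies with $\kappa=1$,
because $e^{2\pi ika}$ comes arbitrarily close to $-1$ without ever being equal to it.
Case (iii) of Lemma~\ref{lm:transfer} then yields the example \eqref{eq:example}.

\begin{theorem}\label{thm:none}
Every non-discrete LCA group contains a relatively compact admissible set with no
extremiser.
\end{theorem}

\begin{proof}
In (F3), either $d\ge1$ or $H$ is infinite. By Lemma~\ref{lm:transfer} it is enough to
treat $\T^d$ in the first case and $H$ in the second. So we may assume that $G$ is
compact and infinite.

Suppose first that some $a\in G$ has infinite order, and let $L$ be the closed subgroup
generated by $2a$. For $j\ge1$ the group $jL$ is infinite, so $\{b\in L:jb=0\}$ has
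infinite index in $L$ and is null for the Haar measure of $L$. The same is then true of each set
$\{b\in L:jb=ia\}$ with $i\in\Z$. We can therefore choose $b\in L$ such that $a$ and $b$
satisfy no non-trivial integer relation.

Put $Z=\{\pm a,\pm b\}$ and $\kappa=1$. Condition (a) is trivial. If $\chi(a)=-1$, then
$\chi=1$ on $L$, and so $\chi(b)=1$. This gives (b). The subgroup
$\{(\chi(a),\chi(b)):\chi\in\Gamma\}$ of the two-dimensional torus has trivial
annihilator, so it is dense. Thus some character $Q$ is as close to $-1$ on $Z$ as we
like. Since $Z$ is finite, (F1) lets us remove the error by adding a function of small
norm. This gives (c), and Lemma~\ref{lm:criterion} applies.

Now suppose that every element of $G$ has finite order. By Baire's theorem some subgroup
$\{x:jx=0\}$ is open, hence of finite index, so $G$ has bounded exponent. The same is
then true of the infinite group $\Gamma$. It follows that $\Gamma$ contains a countably
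infinite direct sum of copies of $\Z/p\Z$ for some prime $p$, and so $(\Z/p\Z)^\N$ is a
quotient of $G$. By Lemma~\ref{lm:transfer} we may assume that $G=(\Z/p\Z)^\N$.

Let $\omega=e^{2\pi i/p}$. Choose $r$ minimising $\re\omega^r$, and put
$\kappa=-\re\omega^r>0$. Let $a=(r,r,\dots)$, let $e_j$ be the $j$-th unit vector, and
define
\[
  Z_0=\{a+te_j : t\in\Z/p\Z,\ j\in\N\},\qquad Z=Z_0\cup(-Z_0).
\]
The set $Z$ is compact and does not contain $0$, and (a) holds by the choice of $r$. A
non-trivial character has $\chi(e_j)\ne1$ for some $j$, and then $\chi(a+te_j)=1$ for some
$t$. This gives (b). Finally, let $\chi_j(x)=\omega^{x_j}$ and take $n>1$ with
$n\equiv1\pmod p$. Checking the cases $j\le n$ and $j>n$ at the point $a+te_j$, we find
that
\[
  \chi_1+\dots+\chi_n-\chi_1\cdots\chi_n=(n-1)\,\omega^r\qquad\text{on }Z_0 .
\]
Let $Q=(\chi_1+\dots+\chi_n)/n$ and $h=(Q-\chi_1\cdots\chi_n)/(n-1)$. Then
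$\re(Q+h)=-\kappa$ on $Z_0$, and also on $-Z_0$ since this function is even. As
$\|h\|_A\le2/(n-1)$, condition (c) holds, and Lemma~\ref{lm:criterion} completes the proof.
\end{proof}

\section{Riesz products}\label{sec:riesz}

Throughout this section $G$ is non-discrete. Our goal is a compact set $Z$ which is small
in one sense and large in another. A positive definite function of bounded size will
equal $-1$ on $Z$, and yet Haar measure on a given compact set will be close, in the
supremum norm on Fourier transforms, to a distribution supported on $Z$. The key step,
Lemma~\ref{lm:step}, is a version of Kaufman's lemma \cite{kaufman}. Its proof averages
Riesz products against a signed measure with small moments, a device that I know from
Kahane's treatment of that lemma and from Lev and Olevskii \cite{LO}.

\begin{lemma}\label{lm:net}
There are a number $v\in\{1/2,1\}$ and a net $(\chi_\alpha)$ in $\Gamma$ tending to
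infinity such that, for every $w\in L^1(G)$,
\[
  \int w\re\chi_\alpha\dd m\to0\qquad\text{and}\qquad
  \int w\,(\re\chi_\alpha)^2\dd m\to v\int w\dd m .
\]
\end{lemma}

\begin{proof}
We have $(\re\chi)^2=(1+\re\chi^2)/2$, and $\hat w\in C_0(\Gamma)$. So it suffices to
find a net $\chi_\alpha\to\infty$ with either $\chi_\alpha^2\to\infty$ (giving $v=1/2$) or
$\chi_\alpha^2\to1$ (giving $v=1$). Take any net $\gamma_\alpha\to\infty$. If
$\gamma_\alpha^2\to\infty$, we are done. Otherwise we may assume that $\gamma_\alpha^2$
converges. Given a compact $K\subset\Gamma$ and a neighbourhood $W$ of $1$, we can then
choose first $\alpha$ and then $\beta$ so that $\chi=\gamma_\beta\gamma_\alpha^{-1}$
satisfies $\chi\notin K$ and $\chi^2\in W$. These characters, indexed by the pairs
$(K,W)$, form the required net.
\end{proof}

\begin{lemma}\label{lm:moments}
Let $J\subset(-1,1)$ be a non-empty open interval and let $\theta>0$. There is a finitely
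supported function $c:J\to\R$ such that
\[
  \Big|\sum_s c(s)-1\Big|\le\theta\qquad\text{and}\qquad
  \Big|\sum_s c(s)\,s^k\Big|\le\theta\quad\text{for all }k\ge1 .
\]
\end{lemma}

\begin{proof}
If $(a_k)\in\ell^1$ annihilates all the sequences $(s^k)_{k\ge0}$ with $s\in J$, then the
power series $\sum_k a_ks^k$ vanishes on $J$, so every $a_k$ is zero. By the Hahn--Banach
theorem these sequences span a dense subspace of $c_0$. In particular they approximate
$(1,0,0,\dots)$.
\end{proof}

\begin{lemma}\label{lm:step}
Let $u\in C_c(G)$ and $q\in C(G)$ be real, with $|q|<1/2$ on $\supp u$, and let $\eta>0$.
Then there are a real $u'\in C_c(G)$ and a function $Q=\frac1n\sum_{i=1}^n\re\chi_i$, with
$\chi_i\in\Gamma$, such that
\[
  \supp u'\subset\supp u,\qquad |Q-q|\le\eta\ \text{ on }\supp u',\qquad
  \|\widehat{u'}-\hat u\|_\infty\le\eta .
\]
\end{lemma}

\begin{proof}
Using a partition of unity, write $u=u_1+\dots+u_N$ with real $u_l\in C_c(G)$ supported
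in $\supp u$, in such a way that $|q-q_l|\le\eta/4$ on $\supp u_l$ for some constants
$q_l\in(-1/2,1/2)$. Put $M=1+\sum_l\|u_l\|_1$. With $v$ from Lemma~\ref{lm:net}, the
interval
\[
  J_l=\{s\in(-1,1):|sv-q_l|<\eta/4\}
\]
is non-empty. Let $c_l$ be given by Lemma~\ref{lm:moments} for $J_l$ and
$\theta=\eta/(2M)$, and let $B=\sum_l\sum_s|c_l(s)|$. Fix an integer
$n\ge160BM/\eta^3$.

We shall choose $\chi_1,\dots,\chi_n$ one after another from the net of
Lemma~\ref{lm:net}. Write
\[
  \xi_i=\re\chi_i,\qquad \xi_I=\prod_{i\in I}\xi_i,\qquad
  Q=\frac1n\sum_{i=1}^n\xi_i,\qquad R_s=\prod_{i=1}^n(1+s\xi_i),
\]
and note that $R_s\ge0$ for $|s|<1$. We claim that if each $\chi_i$ is taken far enough
along the net, given its predecessors, then
\begin{align}
  \sum_{l=1}^N\ \sum_{I\subset\{1,\dots,n\}}\big|\widehat{u_l\xi_I}(\gamma)\big|&\le M
    &&\text{for all }\gamma\in\Gamma,\label{eq:lacunary}\\
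  \int|u_l|\,R_s\,(Q-sv)^2\dd m&\le\frac{5M}n
    &&\text{for all $l$ and }s\in\supp c_l.\label{eq:variance}
\end{align}

For \eqref{eq:lacunary}, let $H_j(\gamma)$ be the same sum restricted to
$I\subset\{1,\dots,j\}$. Then $H_j\in C_0(\Gamma)$, $H_0\le M-1$, and
\[
  H_{j+1}(\gamma)\le H_j(\gamma)+\tfrac12H_j(\gamma\chi_{j+1})
     +\tfrac12H_j(\gamma\chi_{j+1}^{-1}).
\]
Take a compact $K\subset\Gamma$ outside which $H_j\le1/n$, and require that
$\chi_{j+1}\notin KK^{-1}$. For every $\gamma$, either $\gamma$ or both of
$\gamma\chi_{j+1}^{\pm1}$ now lie outside $K$. Hence $\sup H_{j+1}\le\sup H_j+1/n$, and
\eqref{eq:lacunary} follows.

For \eqref{eq:variance}, fix $l$ and $s$. Given a polynomial $p(t)=p_0+p_1t+p_2t^2$, put
$E(p)=p_0+vp_2$. By Lemma~\ref{lm:net}, $\int w\,p(\re\chi_\alpha)\dd m$ tends to
$E(p)\int w\dd m$ for every $w\in L^1(G)$. We apply this to the two polynomials $1+st$ and
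$(1+st)(t-sv)$, for which $E$ equals $1$ and $0$ respectively. When choosing $\chi_j$, we
require that
\[
  \Big|\int|u_l|\prod_{i\le j}p^{(i)}(\xi_i)\dd m
   -E(p^{(j)})\int|u_l|\prod_{i<j}p^{(i)}(\xi_i)\dd m\Big|\le\frac1{n^2}
\]
for every choice of $p^{(1)},\dots,p^{(j)}$ among these two polynomials. Taken over all
$l$ and $s$, these are finitely many conditions, so they can be met. Adding up the
errors gives
\[
  \int|u_l|R_s\dd m\le\|u_l\|_1+\frac1n\le M,\qquad
  \Big|\int|u_l|R_s\,(\xi_i-sv)(\xi_j-sv)\dd m\Big|\le\frac1n\quad(i\ne j).
\]
Expanding $(Q-sv)^2$, and using $(\xi_i-sv)^2\le4$ for the diagonal terms, we bound the
left-hand side of \eqref{eq:variance} by $4M/n+1/n$. The claim is proved.

Let $\zeta:\R\to[0,1]$ be continuous, with $\zeta(t)=1$ for $|t|\le\eta/2$ and
$\zeta(t)=0$ for $|t|\ge3\eta/4$. Define
\[
  P_l=\sum_s c_l(s)R_s,\qquad u'=\sum_{l=1}^N u_l\,P_l\,\zeta(Q-q_l).
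\]
The first two conclusions of the lemma are immediate. For the third, write
\[
  u'-u=\sum_l u_l(P_l-1)\ -\ \sum_l u_lP_l\big(1-\zeta(Q-q_l)\big).
\]
Since $R_s=\sum_I s^{|I|}\xi_I$, each $P_l-1$ is a combination of the $\xi_I$ with
coefficients at most $\theta$ in absolute value. By \eqref{eq:lacunary}, the Fourier
transform of the first sum is bounded by $\theta M=\eta/2$. Wherever $\zeta(Q-q_l)\ne1$,
we have $|Q-sv|>\eta/4$ for all $s\in J_l$. So by \eqref{eq:variance} and Chebyshev's
inequality, the $L^1$-norm of the second sum is at most
\[
  \sum_{l}\sum_s|c_l(s)|\cdot\frac{16}{\eta^2}\cdot\frac{5M}n
  =\frac{80BM}{\eta^2n}\le\frac\eta2 .\qedhere
\]
\end{proof}

\begin{proposition}\label{pr:main}
Let $\varphi\in C_c(G)$ be real and even, and let $\e>0$. There exist a compact symmetric
set $Z\subset G\setminus\{0\}$, a real continuous positive definite function $g$ on $G$,
and a real even continuous function $\sigma$ on $\Gamma$, such that
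\begin{itemize}
\item[(i)] $g=-1$ on $Z$ and $g(0)\le2+\e$;
\item[(ii)] $|\sigma|\le\e$, and $\int_G\varphi f\dd m=\int_\Gamma\sigma\hat f\dd\gamma$
for every $f\in A(G)$ whose support misses $Z$.
\end{itemize}
If $G$ is metrisable, then $Z$ can be taken to be the closure of an open set.
\end{proposition}

\begin{proof}
Put $\lambda_0=2+\e/4$ and $\lambda_j=2^{-j-2}\e$ for $j\ge1$. Starting from
$u_0=\varphi$ and $g_0=0$, we construct real functions $u_j\in C_c(G)$ and $g_j\in C(G)$
with
\begin{equation}\label{eq:residual}
  |1+g_j|<\lambda_j/2\qquad\text{on }\supp u_j .
\end{equation}
This holds for $j=0$. Given $u_j$ and $g_j$, choose $0<\eta_j\le2^{-j-1}\e$ with
$\lambda_j\eta_j<\lambda_{j+1}/2$. Apply Lemma~\ref{lm:step} to $u_j$, to
$q=-(1+g_j)/\lambda_j$ and to $\eta_j$, and call the resulting functions $u_{j+1}$ and
$Q_j$. Then $g_{j+1}=g_j+\lambda_jQ_j$ satisfies \eqref{eq:residual} with $j+1$ in place of
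$j$.

The series $g=\sum_j\lambda_jQ_j$ converges uniformly, so $g$ is continuous, real and
positive definite, with $g(0)=2+\e/2$. The compact sets $\supp u_j$ decrease. Let $Z_0$ be
their intersection, and let $Z=Z_0\cup(-Z_0)$. By \eqref{eq:residual} and evenness,
$g=-1$ on $Z$. This proves (i) and shows that $0\notin Z$.

The functions $\gamma\mapsto\int(\varphi-u_j)\gamma\dd m$ converge uniformly to a
continuous function $\sigma_0$ with $|\sigma_0|\le\sum_j\eta_j\le\e$. If the support of
$f\in A(G)$ misses $Z$, then by compactness it misses $\supp u_j$ for all large $j$.
Therefore
\[
  \int\varphi f\dd m=\lim_{j\to\infty}\int(\varphi-u_j)f\dd m
  =\int_\Gamma\sigma_0\hat f\dd\gamma .
\]
The same applies to $f(-x)$. Since $\varphi$ is even, we may thus replace $\sigma_0$ by
$\sigma(\gamma)=(\sigma_0(\gamma)+\sigma_0(\gamma^{-1}))/2$. This function is even, and it
is real because $\varphi$ and the $u_j$ are. So (ii) holds.

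Now let $G$ be metrisable. We may assume $Z\neq\emptyset$. Property (ii) survives when $Z$
is enlarged, so we need only modify $g$. Let $\{x_1,x_2,\dots\}$ be a dense symmetric
subset of $Z$. Let $L$ be a compact symmetric neighbourhood of $Z$ with $0\notin L$, and
take $\psi\in A(G)$ equal to $1$ on $L$. Put $P=1+g$ and fix $\delta>0$.

Starting from $h_0=0$, we define $h_j\in A(G)$, supported in $L$, such that $P-h_j$
vanishes on $Z$. By (F2) applied to $\psi(P-h_{j-1})$, there is a $k_j\in A(G)$ that
equals $1$ near $x_j$, is supported in $L$, and has
$\|k_j(P-h_{j-1})\|_A<2^{-j}\delta$. Set $h_j=h_{j-1}+k_j(P-h_{j-1})$. Then
$P-h_j=(1-k_j)(P-h_{j-1})$ vanishes near $x_j$ and wherever $P-h_{j-1}$ does. The limit $h$
of the $h_j$ is supported in $L$ and has $\|h\|_A\le\delta$, and $P-h$ vanishes near every
$x_j$. Hence $P=h$ on some symmetric open set $W\subset L$ containing all the $x_j$. This
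remains true when $h$ is replaced by its real even part, which we now do.

Let $C$ and $D$ be given by Lemma~\ref{lm:dominate} for $L$, $V=G\setminus L$ and $h$.
Then $g'=g+(D-h)$ is positive definite and equals $-1$ on $\overline W\supset Z$. Also
$g'(0)\le2+\e/2+(1+C)\delta$, where $C$ does not depend on $\delta$. For small $\delta$ we
can replace $Z$ and $g$ by $\overline W$ and $g'$.
\end{proof}

\section{Compactly supported functions}\label{sec:compact}

Recall that an open set is \emph{regular} if it is the interior of its closure.

\begin{theorem}\label{thm:gap}
Let $G$ be non-discrete, let $U\subset G$ be admissible and relatively compact, and let
$\e>0$. Then there is an admissible $\Omega\subset U$ with
\[
  \Tu_c(\Omega)\le\e\qquad\text{and}\qquad\Tu(\Omega)\ge\frac{\Tu(U)}{3+\e}.
\]
If $G$ is metrisable and $U$ is regular, then $\Omega$ can be taken regular.
\end{theorem}

\begin{proof}
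Apply Proposition~\ref{pr:main} to a real even $\varphi\in C_c(G)$ that equals $1$ on $U$,
and let $\Omega=U\setminus Z$. If $f\in\F(\Omega)$ has its support inside $\Omega$, then
by (ii),
\[
  \int f\dd m=\int\varphi f\dd m=\int_\Gamma\sigma\hat f\dd\gamma\le\e\|f\|_A=\e .
\]
Next let $f\in\F(U)$. By (i), the function $F=f\cdot(1+g)/(1+g(0))$ belongs to
$\F(\Omega)$. Since $fg$ is positive definite, $\int fg\dd m\ge0$. Hence
$\int F\dd m\ge\int f\dd m/(3+\e)$.

If $Z$ is the closure of an open set, then $G\setminus Z$ is regular, and an intersection
of two regular open sets is regular. This gives the last assertion.
\end{proof}

The constant $3$ cannot be lowered. Take $G=U=(\Z/3\Z)^\N$ with $m(G)=1$, so that
$\Tu(U)=1$. If $\Tu_c(\Omega)<1$, then $\Omega$ omits some point $z$. Every character has
$\re\chi(z)\ge-1/2$, so the first step in the proof of Lemma~\ref{lm:criterion} gives
$\Tu(\Omega)\le1/3$.

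A regular open set satisfies Assumption~O. So the regular sets of Theorem~\ref{thm:gap}
do have extremisers, but no function supported inside $\Omega$ comes anywhere near their
value when $\e$ is small.

\section{The duality gap}\label{sec:dual}

We recall the setting of \cite{BR}. The test functions form the Feichtinger algebra
$S_0(G)$, which is contained in $A(G)\cap L^1(G)$. The dual variables range over the space
$SW'(G)$ of distributions $\mu_1+\hat\mu_2$, where $\mu_1$ and $\mu_2$ are
translation-bounded measures on $G$ and $\Gamma$ \cite[Proposition~2.3]{BR}. A distribution
$\tau$ \emph{vanishes} on $\Omega$ if it annihilates every $f\in S_0(G)$ with
$\supp f\subset\Omega$. It \emph{vanishes strongly} on $\Omega$ if it annihilates every
$f\in S_0(G)$ with $f=0$ on $G\setminus\Omega$. Put
\[
  \Tu_0'(\Omega)=\sup\big\{\hat\nu(\{1\}) : \nu\in SW'(G),\ \hat\nu\ge0,\
  \nu-\delta_0\text{ vanishes on }\Omega\big\},
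\]
where $1$ is the trivial character. Define $\Tu'(\Omega)$ in the same way with strong
vanishing. Broucke and R\'ev\'esz prove that $\Tu'(\Omega)=1/\Tu(\Omega)$ whenever
$\Tu(\Omega)$ is finite.

\begin{theorem}\label{thm:dual}
The set $\Omega$ constructed in Theorem~\ref{thm:gap} satisfies
\[
  \Tu_0'(\Omega)\ge\frac1\e\qquad\text{and}\qquad\Tu'(\Omega)\le\frac{3+\e}{\Tu(U)} .
\]
In particular, $\Tu_0'/\Tu'$ is unbounded on the admissible subsets of $U$.
\end{theorem}

\begin{proof}
The second inequality follows from Theorem~\ref{thm:gap} and $\Tu'=1/\Tu$. For the first,
let $\sigma$ be as in the proof of Theorem~\ref{thm:gap}, and define
\[
  \langle\nu,f\rangle=f(0)+\frac1\e\Big(\int_G f\dd m-\int_\Gamma\sigma\hat f\dd\gamma\Big).
\]
The measures $\delta_0+m/\e$ on $G$ and $\sigma\dd\gamma$ on $\Gamma$ are
translation-bounded, so $\nu\in SW'(G)$. The Fourier transform of $\nu$ is the measure
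\[
  \hat\nu=(1-\sigma/\e)\dd\gamma+\e^{-1}\delta_1 ,
\]
which is non-negative and has $\hat\nu(\{1\})\ge1/\e$. If $f\in S_0(G)$ has
$\supp f\subset\Omega$, then $\varphi f=f$ and $\supp f$ misses $Z$. By
Proposition~\ref{pr:main}(ii), we get $\langle\nu-\delta_0,f\rangle=0$. So $\nu-\delta_0$
vanishes on $\Omega$.
\end{proof}

Together, our results characterise the groups in which the Tur\'an problem behaves well
for all sets.

\begin{corollary}
For an LCA group $G$, the following are equivalent, where $\Omega$ ranges over the
relatively compact admissible subsets of $G$:
\begin{itemize}
\item[(i)] $G$ is discrete;
\item[(ii)] every $\Omega$ has an extremiser;
\item[(iii)] $\Tu_c(\Omega)=\Tu(\Omega)$ for every $\Omega$;
\item[(iv)] $\Tu_0'(\Omega)=\Tu'(\Omega)$ for every $\Omega$.
\end{itemize}
\end{corollary}

\begin{proof}
If $G$ is discrete, then $\Omega$ is finite and has empty boundary. So (ii) holds by
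Theorem~\ref{thm:exists}, while (iii) and (iv) hold by definition. If $G$ is not discrete,
then (ii), (iii) and (iv) fail by Theorems~\ref{thm:none}, \ref{thm:gap}
and~\ref{thm:dual} respectively.
\end{proof}

\section{Two questions}\label{sec:questions}

The sets of Theorem~\ref{thm:gap} are obtained from a limiting construction, and we have no
control over their shape. Can $\Tu_c(\Omega)<\Tu(\Omega)$ hold when $\Omega$ is a bounded
Jordan domain in the plane?

It would also be interesting to know how close the hypothesis of Theorem~\ref{thm:exists} is
to being necessary. Suppose that a non-empty compact symmetric set
$Z\subset\R^d\setminus\{0\}$ carries no non-zero distribution whose Fourier transform
vanishes at infinity. Must there be a bounded, regular, admissible $U$ such that
$U\setminus Z$ has no extremiser?

\end{document}
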